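\documentclass[12pt]{article}

\usepackage{amsmath,enumerate}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}}

\newcommand{\ff}[1]{{\mathbb F}_{#1}}
\newcommand{\ffs}[1]{{\mathbb F}_{#1}^\star}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title{Sidon sets, partial spreads, and the exponent in a problem of Fischer and Matou\v{s}ek}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
How many triangles can a 3-partite graph with parts of size $k$ contain if no two of its parts span a cycle of length four? Fischer and Matou\v{s}ek, who raised this question, proved an upper bound of $(1+o(1))k^{7/4}$. Constructions from planar polynomials have given $(1-o(1))k^{5/3}$ triangles and, recently, $(1-o(1))k^{17/10}$. By combining a Sidon set with a partial spread in $\ff{q}^4$, we obtain $(\frac14-o(1))k^{7/4}$ triangles. This determines the maximum up to a constant factor.
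\end{abstract}

\section{Introduction}

For a positive integer $n$, let $[n]=\{1,\dots,n\}$. A family $\mathcal{F}$ of functions from $[n]$ to $[k]$ is said to \emph{2-shatter} a set $I\subseteq[n]$ if there are 2-element sets $V_i\subseteq[k]$, for $i\in I$, such that each member of $\prod_{i\in I}V_i$ is the restriction to $I$ of a function in $\mathcal{F}$. The largest size of such a set $I$ is the \emph{Natarajan dimension} of $\mathcal{F}$. For $k=2$ this is the VC-dimension.

Fischer and Matou\v{s}ek \cite{fm} studied how large a family of given Natarajan dimension can be. When $n=3$, a function $f$ may be drawn as the triangle with vertices $(1,f(1))$, $(2,f(2))$, $(3,f(3))$. In the union of these triangles, there is a cycle of length four between parts $i$ and $j$ exactly when $\{i,j\}$ is 2-shattered. The case of dimension one is therefore equivalent to the following question about graphs.

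\begin{problem}\label{problem}
Find the largest number $\triangle(k)$ of triangles in a 3-partite graph with parts of size $k$ in which every two parts induce a graph with no cycle of length four.
\end{problem}

Fischer and Matou\v{s}ek showed that $\triangle(k)\geq(1-o(1))k^{3/2}$. Coulter, Matthews and Timmons \cite{cmt} raised the exponent to $5/3$ by proving that $\triangle(q^6)\geq q^6(q^3-1)(q+1)$ for odd prime powers $q$. Their graph is built from the planar monomial $X^{q+1}$ over $\ff{q^3}$. Fang and Xu \cite{fx} then used $X^{q^2+1}$ over $\ff{q^5}$, together with the five-periodic recurrence of Lyness, to prove that $\triangle(q^{10})\geq q^{17}+q^{15}$. The strongest bounds that we know of in the literature are as follows.

\begin{proposition}[Fang, Xu \cite{fx}; Fischer, Matou\v{s}ek \cite{fm}]\label{known}
As $k\to\infty$,
\[
(1-o(1))k^{17/10}\leq\triangle(k)\leq k^{7/4}+O(k^{3/2}).
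\]
\end{proposition}

The lower bound is from \cite{fx} and the upper bound is from \cite{fm}. We show that the upper bound has the correct order of magnitude.

\begin{theorem}\label{main thm}
For every prime power $q\equiv1\pmod 4$,
\[
\triangle(q^4)\geq\frac14\,q^4(q^2-1)(q+1).
\]
\end{theorem}

By the prime number theorem for arithmetic progressions, the largest prime $q\leq k^{1/4}$ with $q\equiv1\pmod4$ is $(1-o(1))k^{1/4}$. Adding isolated vertices shows that $\triangle(k)\geq\triangle(q^4)$. Theorem \ref{main thm} and Proposition \ref{known} therefore give
\begin{equation}\label{order}
\left(\frac14-o(1)\right)k^{7/4}\leq\triangle(k)\leq(1+o(1))k^{7/4}
\end{equation}
as $k\to\infty$. In particular, the largest family of functions from $[3]$ to $[k]$ with Natarajan dimension at most one has size $\Theta(k^{7/4})$.

Our proof of Theorem \ref{main thm} uses two standard sources of graphs with no cycle of length four. A subset $S$ of an abelian group is a \emph{Sidon set} if $s_1+s_2=s_3+s_4$, with all $s_i\in S$, implies $\{s_1,s_2\}=\{s_3,s_4\}$. A \emph{partial spread} of a 4-dimensional vector space is a collection of 2-dimensional subspaces, any two of which meet only in $0$. The translates of a Sidon set meet pairwise in at most one point (see \cite{em} for the connection with projective planes). So do the cosets of the members of a partial spread, as in the construction of translation planes by Andr\'e \cite{andre} and Bruck and Bose \cite{bb}.

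From now on, $q\equiv1\pmod4$ is a prime power. For $x\in\ff{q^2}$, write
\[
\bar{x}=x^q,\qquad\Nm(x)=x\bar{x},\qquad\Tr(x)=x+\bar{x}.
\]
Let $D$ be the group of nonzero squares in $\ff{q^2}$, so that $|D|=(q^2-1)/2$, and fix a nonsquare $\beta\in\ff{q^2}$. We work in the 4-dimensional $\ff{q}$-vector space
\[
V=\ff{q^2}\times\ff{q}\times\ff{q}.
\]
For $u\in D$, put
\[
\varphi(u)=\bigl(u,\ \Nm(u),\ \Tr(\beta u/\bar{u})\bigr),
\]
and let $S=\{\varphi(u):u\in D\}$. For $m\in D$, put
\[
H_m=\bigl\{\bigl(x,\ \Tr(mx),\ \Tr(\beta x/m)\bigr):x\in\ff{q^2}\bigr\},\qquad
p_m=\bigl(0,\ 0,\ -\Tr(\beta\bar{m}/m)\bigr).
\]
Each $H_m$ is a 2-dimensional subspace of $V$. All of the algebra that we need is contained in the next theorem.

\begin{theorem}\label{algebraic thm}
With the notation above, the following hold.
\begin{enumerate}[(i)]
\item The set $S$ is a Sidon set in $V$.
\item If $m,n\in D$ are distinct, then $H_m\cap H_n=\{0\}$.
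\item For each $m\in D$, the affine plane $p_m+H_m$ contains exactly $(q+1)/2$ points of $S$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) will exclude cycles of length four, and part (iii) will supply the triangles. Since $|S|<q^2$ and $|V|=q^4$, a randomly chosen affine plane contains fewer than one point of $S$ on average. The planes in (iii) contain about $q/2$ points each, and this factor of order $q$ is what takes the exponent from $6/4$ to $7/4$.

Section \ref{sec algebra} contains the proof of Theorem \ref{algebraic thm}. In Section \ref{sec graph} we build the graph and deduce Theorem \ref{main thm}.

\section{Proof of Theorem \ref{algebraic thm}}\label{sec algebra}

Since $q$ is odd, $\bar{x}=x^q$ is a square if and only if $x$ is. We use this freely, along with the $\ff{q}$-linearity of the trace and the identity
\begin{equation}\label{polar}
\Nm(x+y)=\Nm(x)+\Nm(y)+\Tr(x\bar{y}).
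\end{equation}
The congruence condition on $q$ enters only through the following well-known fact.

\begin{lemma}\label{squares}
Every element of $\ffs{q}$ lies in $D$, and no element of $D$ has trace zero.
\end{lemma}

\begin{proof}
A nonzero $x\in\ff{q^2}$ lies in $D$ if and only if $(x^{q-1})^{(q+1)/2}=1$. If $x\in\ffs{q}$, then $x^{q-1}=1$, so $x\in D$. If $x\neq0$ and $\Tr(x)=0$, then $x^{q-1}=-1$. As $(q+1)/2$ is odd, it follows that $x\notin D$.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{algebraic thm}]
(i) Suppose that $u_1,u_2,u_3,u_4\in D$ satisfy
\begin{equation}\label{quadruple}
\varphi(u_1)+\varphi(u_2)=\varphi(u_3)+\varphi(u_4).
\end{equation}
The first coordinate gives $u_1+u_2=u_3+u_4$. Setting $s=u_1-u_3$ and $t=u_1-u_4$, we have
\[
u_2=u_1-s-t,\qquad u_3=u_1-s,\qquad u_4=u_1-t.
\]
If $s=0$ or $t=0$, then $\{u_1,u_2\}=\{u_3,u_4\}$, as required. Assume for a contradiction that $st\neq0$.

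By (\ref{polar}), the second coordinate of (\ref{quadruple}) gives
\begin{align*}
0&=\Nm(u_1)+\Nm(u_1-s-t)-\Nm(u_1-s)-\Nm(u_1-t)\\
&=\Nm(s+t)-\Nm(s)-\Nm(t)\\
&=\Tr(s\bar{t}).
\end{align*}
Lemma \ref{squares} shows that $s\bar{t}$ is a nonsquare, and hence so is $\bar{s}\bar{t}$. We also note that
\begin{equation}\label{product}
u_3u_4-u_1u_2=(u_1-s)(u_1-t)-u_1(u_1-s-t)=st.
\end{equation}

Next, the equalities $u_1+u_2=u_3+u_4$ and $\Nm(u_1)+\Nm(u_2)=\Nm(u_3)+\Nm(u_4)$, together with (\ref{polar}), imply that
\[
\Tr(u_1\bar{u}_2)=\Tr(u_3\bar{u}_4).
\]
Call this common value $\tau$. It lies in $\ff{q}$, and it is nonzero by Lemma \ref{squares} because $u_1\bar{u}_2\in D$. Taking common denominators,
\[
\frac{u_1}{\bar{u}_1}+\frac{u_2}{\bar{u}_2}=\frac{\tau}{\bar{u}_1\bar{u}_2}
\qquad\text{and}\qquad
\frac{u_3}{\bar{u}_3}+\frac{u_4}{\bar{u}_4}=\frac{\tau}{\bar{u}_3\bar{u}_4}.
\]
The third coordinate of (\ref{quadruple}) and the conjugate of (\ref{product}) now give
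\[
0=\tau\Tr\left(\frac{\beta}{\bar{u}_1\bar{u}_2}-\frac{\beta}{\bar{u}_3\bar{u}_4}\right)
=\tau\Tr\left(\frac{\beta\,\bar{s}\bar{t}}{\bar{u}_1\bar{u}_2\bar{u}_3\bar{u}_4}\right).
\]
Both $\beta$ and $\bar{s}\bar{t}$ are nonsquares, while each $\bar{u}_i$ lies in $D$. The argument of the last trace therefore lies in $D$. Since $\tau\neq0$, we have found an element of $D$ with trace zero, contrary to Lemma \ref{squares}.

\medskip

(ii) Let $m,n\in D$ be distinct, and suppose that $H_m\cap H_n$ contains a nonzero vector. Its first coordinate $x$ is nonzero, and comparing the other two coordinates gives
\[
\Tr\bigl((m-n)x\bigr)=0\qquad\text{and}\qquad\Tr\left(\frac{\beta(m-n)x}{mn}\right)=0.
\]
By Lemma \ref{squares}, the nonzero elements $(m-n)x$ and $\beta(m-n)x/(mn)$ are both nonsquares. Their quotient $\beta/(mn)$ is then a square. This is impossible, since $mn\in D$ and $\beta\notin D$.

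\medskip

(iii) Fix $m\in D$. By definition,
\[
p_m+H_m=\left\{\left(x,\ \Tr(mx),\ \Tr\left(\beta\,\frac{x-\bar{m}}{m}\right)\right):x\in\ff{q^2}\right\}.
\]
If $\varphi(u)$ lies in this plane, then $\Nm(u)=\Tr(mu)$, that is,
\begin{equation}\label{circle}
u\bar{u}=mu+\bar{m}\bar{u}.
\end{equation}
Conversely, suppose that $u\in D$ satisfies (\ref{circle}). Dividing by $m\bar{u}$ and rearranging, we get
\[
\frac{u}{\bar{u}}=\frac{u-\bar{m}}{m}.
\]
So the third coordinates agree as well, and $\varphi(u)\in p_m+H_m$. As $\varphi$ is injective, it remains to count the solutions $u\in D$ of (\ref{circle}).

Dividing by $u\bar{u}$ turns (\ref{circle}) into $\Tr(m/\bar{u})=1$. The map $u\mapsto m/\bar{u}$ permutes $D$, so we need the number of $w\in D$ with $\Tr(w)=1$. By Lemma \ref{squares}, the group $D$ is a union of $(q+1)/2$ cosets of $\ffs{q}$, and the trace does not vanish on $D$. Each coset $w\ffs{q}$ thus contains exactly one element of trace 1, namely $w/\Tr(w)$. Hence there are $(q+1)/2$ solutions.
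\end{proof}

\section{Proof of Theorem \ref{main thm}}\label{sec graph}

We now turn the configuration of Theorem \ref{algebraic thm} into a graph.

\bigskip

\textbf{The Construction}: Take two disjoint copies $A$ and $C$ of $V$, and write $x_A$ and $x_C$ for the copies of $x\in V$. Let
\[
B=\{(m,X):m\in D,\ X\text{ is a coset of }H_m\text{ in }V\}.
\]
The graph $G_q$ has parts $A$, $B$ and $C$. For $x,y\in V$ and $(m,X)\in B$, we join
\begin{itemize}
\item $x_A$ to $(m,X)$ if $x\in X$,
\item $y_C$ to $(m,X)$ if $y+p_m\in X$, and
\item $x_A$ to $y_C$ if $x-y\in S$.
\end{itemize}

\bigskip

Here $|A|=|C|=q^4$ and $|B|=q^2(q^2-1)/2<q^4$. After padding $B$ with isolated vertices, Theorem \ref{main thm} follows from the next statement.

\begin{theorem}\label{graph thm}
No two parts of $G_q$ span a cycle of length four, and $G_q$ has exactly $\frac14q^4(q^2-1)(q+1)$ triangles.
\end{theorem}

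\begin{proof}
Suppose first that distinct vertices $x_A$ and $x'_A$ are both adjacent to $(m,X)$ and to $(n,Y)$. Then $x-x'$ is a nonzero element of $H_m\cap H_n$, so $m=n$ by Theorem \ref{algebraic thm}(ii). Now $X$ and $Y$ are cosets of $H_m$ that contain $x$, so $X=Y$. Thus there is no cycle of length four between $A$ and $B$.

Suppose next that distinct vertices $y_C$ and $y'_C$ are both adjacent to $(m,X)$ and to $(n,Y)$. Then $y+p_m$ and $y'+p_m$ lie in $X$, so $y-y'\in H_m$. Likewise $y-y'\in H_n$, and again $m=n$. The cosets $X$ and $Y$ both contain $y+p_m$, so they are equal. Thus there is no cycle of length four between $B$ and $C$.

Finally, suppose that $x_A$ and $x'_A$ are both adjacent to $y_C$ and to $y'_C$. All four terms of the identity
\[
(x-y)+(x'-y')=(x-y')+(x'-y)
\]
lie in $S$. By Theorem \ref{algebraic thm}(i), $x-y$ equals $x-y'$ or $x'-y$, so $y=y'$ or $x=x'$. Thus there is no cycle of length four between $A$ and $C$.

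To count triangles, fix $y\in V$. The neighbors of $y_C$ in $A$ are the vertices $(y+z)_A$ with $z\in S$. Its neighbors in $B$ are the vertices $(m,\,y+p_m+H_m)$, one for each $m\in D$. The vertices $(y+z)_A$ and $(m,\,y+p_m+H_m)$ are adjacent if and only if $z\in p_m+H_m$. By Theorem \ref{algebraic thm}(iii), the number of triangles containing $y_C$ is therefore
\[
\sum_{m\in D}|S\cap(p_m+H_m)|=\frac{q^2-1}{2}\cdot\frac{q+1}{2}.
\]
Every triangle has exactly one vertex in $C$, and summing over the $q^4$ choices of $y$ gives the stated total.
\end{proof}

\bigskip

We close with some comments on the construction. It shares with \cite{cmt} and \cite{fx} the use of a translation-invariant graph on a vector space. In those papers, all three bipartite graphs are Cayley graphs of Sidon sets given by planar polynomials. Here only the graph between $A$ and $C$ is of Cayley type, and the other two come from a partial spread.

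The formula for $\varphi$ has a geometric origin. Substituting $u=r/\bar{w}$, with $r\in\ffs{q}$ and $w\in\ffs{q^2}$, gives
\[
\varphi(u)=\frac{1}{\Nm(w)}\bigl(rw,\ r^2,\ \Tr(\beta w^2)\bigr).
\]
The coordinates are quadratic forms in $(r,w)$ over a common quadratic denominator, so $S$ lies on a projection of the Veronese surface. It is classical that this surface carries a two-parameter family of conics, the images of the lines of a projective plane. The line $r=\Tr(mw)$ is mapped into the plane $p_m+H_m$. The restriction of $u$ and $m$ to squares, with $\beta$ a nonsquare, is what removes the cycles of length four.

Each of these two restrictions costs a factor of 2, which accounts for the constant $\frac14$ in (\ref{order}). We do not know whether $\triangle(k)/k^{7/4}$ has a limit, or whether the constant 1 in the upper bound can be attained.

\end{document}
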